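# The Age of Information of Many Multicast Flows in Multihop Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the age of information when many flows share a multihop network and each flow must keep many nodes up to date. Packet arrival times are arbitrary, every link has its own transmission time distribution, and preemption is allowed. We introduce a virtual-clock Last-Generated, First-Served policy. With suitable parameters it matches any causal policy, for all flows and at all nodes simultaneously, up to a factor that does not depend on the numbers of nodes, flows, destinations or hops. When each flow follows a given tree, the factor is $O(\log\log\kappa)$, where $\kappa$ is the speed ratio between the fastest and slowest links, and near-optimal parameters come from a convex program. When routing is unrestricted, the factor is constant on every network with bounded in-degree and comparable link speeds. The guarantee covers every moment of the age. The main step is a result on multicast scheduling: below a fixed constant load on comparable links, every receiver has expected delay proportional to its own depth. The corresponding statement for the last receiver is known to be false.

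## I. Introduction

The age of information at a node is the time since the generation of the freshest packet that the node holds [1]. A network that carries sensor readings, vehicle positions or prices usually serves many such flows, and each flow is wanted at many nodes.

For one flow, Bedewy, Sun and Shroff [2] showed that preemptive Last-Generated, First-Served (LGFS) scheduling minimizes the age at all nodes when transmission times are exponential. For New-Better-than-Used (NBU) times on a tree, they obtained an additive gap. With a single flow, a link should always send the freshest packet it has. With several flows, it must also choose a flow, and that choice affects every node downstream. Tripathi, Talak and Modiano [3] describe near-optimal scheduling of unicast, multicast and broadcast flows in multihop networks as an open problem.

Two quantities limit the age of a flow at a node: the length of its route, and the rate at which the shared links can carry its updates. One would like to achieve their *sum*, route length plus update period. Giving each flow an independent random share of each link achieves only their *product*. For multicast there is also a known obstacle. On some networks, every schedule makes some receiver wait for the product [4].

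We show that the sum is nevertheless achievable for the average age of every receiver. Table I summarizes the results. There, $\Gamma=\log_2\log_2(4\kappa)$, $d_{\rm in}$ is the largest in-degree, $\gamma_{\min}$ is the smallest link success probability, and $\chi$ is the number of colors needed to separate interfering links.

**Table I. Age relative to an arbitrary causal policy.**

| Result | Routes | Links | Factor |
|---|---|---|---|
| Theorems 3, 4 | One tree per flow | Arbitrary distributions | $O(\Gamma)$ |
| Theorem 3 | Unrestricted | Deterministic times | $O(\Gamma)$ |
| Theorem 3 | Unrestricted | Arbitrary distributions | $O(d_{\rm in}\kappa\Gamma)$ |
| Corollary 1 | One tree per flow | Unreliable, interfering | $O(\chi\Gamma)$ |
| Corollary 1 | Unrestricted | Unreliable, interfering | $O(\chi\Gamma/\gamma_{\min})$ |

### A. Our Contributions

- We give a policy that turns any assignment of rates to multicast trees within the link capacities into an age guarantee. Each destination pays the gateway age, plus $O(\Gamma)$ times its own depth, plus a constant times its own update period (Theorem 1).
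- We extract such an assignment from every causal policy, including centralized policies that route adaptively and replicate packets (Theorem 2). The achievable age vectors are thus described by a static tree-packing condition, up to a factor independent of the size of the network (Theorem 3).
- When each flow has a given tree, we compute a near-optimal policy for any weighted sum of ages in polynomial time (Theorem 4). The trees may overlap in any way.

To our knowledge, these are the first size-independent guarantees for the age of multiple multicast flows in multihop networks.

## II. Related Work

For a single hop shared by many flows, constant-factor policies are known for unreliable channels [5] and for general transmission times [6]. Exact optimality is known for synchronized flows with exponential service [7]. Preemption on one link with a general distribution is optimized in [8].

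For several hops and one flow, the work following [2] includes the analysis of multicast trees [9] and the representation of age by first passage percolation [10]. For several flows, [3] finds the best stationary randomized policy for unicast flows on fixed paths and proposes heuristics for general flows. It proves no size-independent ratio against all causal policies. Hard deadlines for unicast flows are studied in [11].

The closest results concern packet routing. Leighton, Maggs and Rao [12] schedule paths with congestion $C$ and length $D$ in $O(C+D)$ steps. Andrews et al. [13] give each unicast session a delay of order distance plus inverse rate. Product-form networks [14] give mean delays of order distance for unicast traffic. These methods do not cover packets that are copied at branch points. For trees, Haeupler, Hershkowitz and Wajc [4] prove an $O(C+D+\log^2 N)$ bound on $N$-node networks, and construct instances that need $\Omega(CD)$ steps.

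Several of our tools are borrowed. Restarting after a timeout, and the quantity $\ell_e$ below, come from Luby, Sinclair and Zuckerman [15]. Random delays on many scales appear in [12], [16]. Per-session clocks go back to [17], where they are driven by a session's own packets; ours are independent of them. We also use the last-passage description of queues in series [18] and the binary-tree witnesses of renormalization theory [19].

## III. Model and Formulation

### A. Notations and Definitions

We write $\log$ for $\log_2$. A constant $c_m$ depends only on $m$ and may change from line to line.

**Definition 1.** The *length* of a link $e$ with transmission time $X_e\in(0,\infty]$ is
$$\ell_e=\inf_{\tau>0}\frac{\mathbb E[\min(X_e,\tau)]}{\mathbb P[X_e\le\tau]}.\tag{1}$$

The ratio in (1) is the mean delivery time when the link restarts every $\tau$ time units. If $X_e$ is NBU, for example exponential or deterministic, then $\ell_e=\mathbb E[X_e]$. We assume $0<\ell_e<\infty$ and set
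$$\kappa=\frac{\max_e\ell_e}{\min_e\ell_e},\qquad \Gamma=\log\log(4\kappa)\ge1 .$$
The length of a path is the sum of the lengths of its links.

### B. Network Model

The network is a directed graph with $N$ nodes, shared by $K$ flows. Flow $f$ enters at a gateway $o_f$ and may use a subgraph $\mathcal G_f$, which can be the whole network. The generation times of its packets and their arrival times at $o_f$ are arbitrary fixed sequences. At time $0$, every node holds a packet of each flow with generation time $0$.

Links can operate simultaneously, as in [2]. Interference is added in Section IV-D. A link transmits one packet at a time, and the sender keeps a copy. Transmission times are independent across links and i.i.d. on each link. A transmission may be aborted at any time. Every new transmission, including a repeated one, has a fresh transmission time.

### C. Scheduling Policy

A *causal* policy decides when to start and abort transmissions, and which packets they carry. It may be centralized and randomized, may have unlimited buffers, and may know the arrival sequences in advance. It learns a transmission time only when the transmission completes. It starts finitely many transmissions in any bounded interval. Let $\Pi$ be the set of causal policies.

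### D. Age Performance Metric

Let $U_{f,v}(t)$ be the largest generation time among the packets of flow $f$ that node $v$ has received by time $t$. The age is $\Delta_{f,v}(t)=t-U_{f,v}(t)$. For an integer $m\ge1$, define
$$\bar\Delta^{(m)}_{f,v}(\pi)=\limsup_{H\to\infty}\Big(\frac1H\int_0^H\mathbb E[\Delta_{f,v}(t)^m]\,dt\Big)^{1/m}.$$
The case $m=1$ is the time-average age. The gateway age $\bar\Delta^{(m)}_{f,o_f}$ does not depend on $\pi$, and it is at most $\bar\Delta^{(m)}_{f,v}(\pi)$ for every $v$.

## IV. Main Results

### A. The Virtual-Clock LGFS Policy

A *route* of flow $f$ is a tree in $\mathcal G_f$ with at least one link, directed away from $o_f$.

**Definition 2.** A *plan* $\lambda$ assigns a rate $\lambda_f(R)\ge0$ to each route $R$ of each flow $f$, so that
$$\sum_f\sum_{R\ni e}\lambda_f(R)\le\frac1{\ell_e}\qquad\text{for every link }e.\tag{2}$$
We write $\Lambda_{f,v}(x)$ for the total rate of the routes of $f$ that reach $v$ by a path of length at most $x$.

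Each plan defines a policy $P_\lambda$, which has four parts.

**Slots.** Choose the time unit so that $\min_e\ell_e=1/64$. Let $h_e$ be the least power of two that is at least $64\ell_e$. Then $h_e\in\{1,2,\dots,2^{Q-1}\}$, where $Q=\lceil\log\kappa\rceil+1$. Link $e$ divides time into slots of length $h_e$, starting at $0$.

In each slot the link sends one packet. It restarts with a fixed timeout for which the ratio in (1) is at most $2\ell_e$, and stops at the first completion or at the end of the slot. A slot without a completion is *erased*. Slots are erased independently, whatever packets they carry. By Markov's inequality, each is erased with probability at most $1/32$.

**Sessions.** Each pair $(f,R)$ with $\lambda_f(R)>0$ is a *session*. Put the sessions in any fixed order. Session $\sigma=(f,R)$ has an independent Poisson process of *launches* of rate $r_\sigma=2^{-15}\lambda_f(R)$. A launch is an instruction to push the freshest packet of $f$ down $R$. Since $h_e<128\ell_e$, (2) gives
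$$\sum_{\sigma\text{ using }e}r_\sigma h_e\le2^{-8}.\tag{3}$$

**Stamps.** A launch $p$ made at time $s_p$ has a stamp that drifts forward:
$$\psi_p(t)=s_p+\int_0^{t-s_p}\sum_{k\ge0}\frac{\xi_{p,k,\lfloor u/2^k\rfloor}}{4(k+1)^2}\,du,\qquad t\ge s_p.\tag{4}$$
Here $\xi_{p,k,0}=0$, and all other $\xi$'s are independent and uniform on $[0,1]$. The drift speed lies in $[0,1/2]$.

**Clocks.** Session $\sigma$ has a clock $V_{\sigma,e}$ on each link $e$ of its route. It starts at $0$ and changes only at the ends of slots. Let $e^-$ be the link before $e$ on the route. If $e$ leaves the gateway, set $V_{\sigma,e^-}(t)=t$.

> **Algorithm 1: Virtual-clock LGFS at link $e$, in the slot $[t,t+h_e)$.**
>
> 1. For each session $\sigma$ using $e$, set $z_\sigma=\min\{V_{\sigma,e}(t)+2h_e,\ V_{\sigma,e^-}(t)\}$.
> 2. Session $\sigma$ *requests* the slot if it has a launch $p$, not yet carried over $e$, with $s_p\le t$ and $\psi_p(t)\le z_\sigma$.
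> 3. Send the freshest available packet of the flow of the first requesting session. If there is no request, send any packet.
> 4. The slot is *blocked* for $\sigma$ if it is erased or is requested by an earlier session.
> 5. If the slot is not blocked for $\sigma$, then at time $t+h_e$ set $V_{\sigma,e}=z_\sigma$ and mark the launches in line 2 as *carried* over $e$.

A node stores one packet per flow. The only control information a link needs is the upstream clocks and the stamps.

**Theorem 1.** *For every plan $\lambda$, flow $f$, node $v\ne o_f$, integer $m\ge1$ and $x>0$,*
$$\bar\Delta^{(m)}_{f,v}(P_\lambda)\le\bar\Delta^{(m)}_{f,o_f}+c_m\Big(\Gamma x+\frac1{\Lambda_{f,v}(x)}\Big).\tag{5}$$

*Proof sketch.* A clock advances whether or not its session has anything to send, so it is independent of that session's launches. It also has bounded speed. Earlier sessions can therefore delay a session, but cannot compress its transmissions by more than a constant factor. This holds however large their own delays are, so the analysis can be confined to one path.

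Along that path, a clock lags far behind real time only if many congested intervals line up. The drift (4) makes it unlikely that the same launches cause congestion repeatedly. A renormalization argument then bounds the lag. See Appendices A and B. ∎

### B. General Topology, Arbitrary Transmission Times

An arbitrary policy can race copies of a packet along several paths and so beat the length of every path. We measure this effect by a number $\beta$, which may be any of the following that applies:

- (a) $\beta=16$, if every $\mathcal G_f$ is a tree directed away from $o_f$;
- (b) any $\beta$ such that $X_e\ge\ell_e/\beta$ almost surely on every link;
- (c) $\beta=11\,d_{\rm in}\kappa$, in every network.

**Theorem 2.** *For every $\pi\in\Pi$ there is a plan $\lambda$ such that, for all $f$, $v\neq o_f$ and $0<a<\infty$,*
$$\bar\Delta^{(1)}_{f,v}(\pi)\le a\quad\Longrightarrow\quad\Lambda_{f,v}(4\beta a)\ge\frac1{8a}.\tag{6}$$

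*Proof sketch.* We record the tree along which each packet spreads under $\pi$, and use the long-run frequencies of these trees as rates. A node with a small age must often receive packets that are still fresh. Most of those packets have traveled along short paths. See Appendix C. ∎

Together, the two theorems give our main result.

**Theorem 3.** *For every network, all arrival sequences and every $\pi\in\Pi$, there is a plan $\lambda$ such that*
$$\bar\Delta^{(m)}_{f,v}(P_\lambda)\le c_m\,\beta\,\Gamma\;\bar\Delta^{(m)}_{f,v}(\pi)\tag{7}$$
*for all flows $f$, nodes $v$ and integers $m\ge1$ simultaneously.*

*Proof.* Take the plan of Theorem 2, and let $a>\bar\Delta^{(1)}_{f,v}(\pi)$. With $x=4\beta a$, Theorem 1 bounds the left side of (7) by $\bar\Delta^{(m)}_{f,o_f}+c_m(4\beta\Gamma+8)a$. Let $a$ decrease to $\bar\Delta^{(1)}_{f,v}(\pi)$. Both this number and the gateway age are at most $\bar\Delta^{(m)}_{f,v}(\pi)$, and $\beta,\Gamma\ge1$. ∎

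The factor in (7) involves neither $N$ nor $K$, and it depends on the link distributions only through $\kappa$ and $\beta$. For example, it is an absolute constant for each $m$ on all networks of in-degree at most ten with unit-rate exponential links.

**Remark 1.** Some factor like $\beta$ is needed in Theorem 2. Join a gateway to $d$ relays by very fast links, and join each relay to $v$ by a unit-rate exponential link. With frequent arrivals, flooding gives $v$ an age of about $1/d$. Yet every path to $v$ has length at least one.

### C. One Tree per Flow

Suppose that each $\mathcal G_f$ is a tree directed away from $o_f$. This is the topology of the NBU result in [2], now with a different tree for each flow. Given weights $w_{f,v}\ge0$ for $v\ne o_f$, let
$$J_m(\pi)=\Big(\sum_{f,v}w_{f,v}\,\big(\bar\Delta^{(m)}_{f,v}(\pi)\big)^m\Big)^{1/m}.$$
Consider the following convex program in variables $\mu_{f,v}\ge0$, $v\ne o_f$, with zero-weight terms omitted:
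$$\begin{aligned}\text{minimize}\quad&\sum_{f,v}w_{f,v}\,\mu_{f,v}^{-m}\\ \text{subject to}\quad&\mu_{f,v}\le\mu_{f,u}&&\text{for }(u,v)\in\mathcal G_f,\ u\ne o_f,\\ &\sum_{f:\,e\in\mathcal G_f}\mu_{f,v}\le1/\ell_e&&\text{for every link }e=(u,v).\end{aligned}\tag{8}$$

**Theorem 4.** *From any solution of (8) that is optimal within a factor of two, one obtains a plan $\lambda$ with at most $KN$ sessions such that*
$$J_m(P_\lambda)\le c_m\,\Gamma\,\inf_{\pi\in\Pi}J_m(\pi).$$
*Given the link lengths, such a plan can be computed in polynomial time.*

*Proof.* For flow $f$, let $\mu^1>\dots>\mu^k$ be the distinct positive values of $\mu_{f,v}$, and put $\mu^{k+1}=0$. Give rate $\mu^i-\mu^{i+1}$ to the route spanned by $o_f$ and $\{v:\mu_{f,v}\ge\mu^i\}$. This is a plan, and $\Lambda_{f,v}(x_{f,v})=\mu_{f,v}$, where $x_{f,v}$ is the length of the path from $o_f$ to $v$.

Now fix $\pi$ and write $a_{f,v}=\bar\Delta^{(m)}_{f,v}(\pi)$. In the plan of Theorem 2, let $\mu'_{f,v}$ be the total rate of the routes of $f$ that contain $v$. Then $\mu'$ is feasible for (8). With $\beta=16$, (6) gives $x_{f,v}\le64a_{f,v}$ and $1/\mu'_{f,v}\le8a_{f,v}$. The objective value of $\mu$ is therefore at most $2\,(8J_m(\pi))^m$. Apply (5) with $x=x_{f,v}$ and use Minkowski's inequality. ∎

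### D. Unreliable Links with Interference

Consider the slotted model of [3]. An attempt on link $e$ takes one time unit and succeeds independently with probability $\gamma_e$. This is the case $X_e\in\{1,\infty\}$ of our model, so $\ell_e=1/\gamma_e$ and (b) holds with $\beta=1/\gamma_{\min}$.

Suppose that the links can be colored with $\chi$ colors so that links of one color may be active together. Under one-hop or $k$-hop interference on a graph of bounded degree, $\chi$ is bounded.

**Corollary 1.** *Theorems 3 and 4 hold among the policies that respect the interference constraints, with their factors multiplied by $\chi$.*

*Proof.* Theorem 2 still applies, because interference only shrinks $\Pi$. For the upper bound, activate the colors cyclically. Give link $e$ slots of $2^j\lceil4/\max_{e'}\gamma_{e'}\rceil$ cycles, with the least $j\ge0$ that provides at least $4/\gamma_e$ attempts. Slots then have length $\Theta(\chi\ell_e)$ and are erased independently with probability at most $e^{-4}<1/32$. Divide the launch rates by $O(\chi)$ so that (3) holds. These facts, and the power-of-two ratios between slot lengths, are all that the proof of Theorem 1 uses about the links. ∎

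## V. Examples

In both examples, each transmission takes one time unit, and each gateway receives a fresh packet once per time unit.

**A shared line.** Let $K$ flows share a line, and give each flow rate $1/K$. By Theorem 1, every flow has age $O(K+j)$ at hop $j$. Under a stationary randomized policy, the age is the sum over the hops of the inverse link shares [3, Theorem 1]. Its average over the flows is thus at least $Kj$.

**The largest age.** For arbitrarily large $C$ and $D$, [4] constructs trees of depth at most $D$, at most $C$ of which share any link, such that sending one packet down each tree takes $\Omega(CD)$ steps. Make each tree a flow with rate $1/C$. By Theorem 1, every receiver has average age $O(C+D)$.

Under any policy, however, $\max_{f,v}\Delta_{f,v}(t)=\Omega(CD)$ at all large times $t$. Indeed, if all ages are at most $y<t$, then the transmissions in $[t-y,t]$ send a packet down every tree. Rounding their start times down gives a schedule of $O(y)$ steps. So Theorem 1 cannot be extended to the largest age in the network, and it cannot be derived from a bound on the time needed to serve all receivers.

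## VI. Conclusion

Up to a factor independent of the size of the network, the ages of many multicast flows are determined by route lengths and link capacities. One priority policy with virtual clocks attains this bound for all flows and nodes at once.

We have not optimized the constants, which are large. We do not know whether the factor $\log\log\kappa$ is necessary. For unrestricted routing, Theorem 3 reduces the control problem to a static tree-packing problem, but we give no efficient algorithm for that problem. Removing $\beta$ would require plans that let copies of a packet race.

## Appendix A: Proof of Theorem 1

All clocks are non-decreasing, and $V_{\sigma,e}(t)\le V_{\sigma,e^-}(t)\le t$. We first record three properties of Algorithm 1.

**Lemma 1.** *Let $p$ be a launch of session $\sigma=(f,R)$, and let $e=(u,v)\in R$.*

1. *If $p$ is carried over $e$ in the slot starting at $t$, then $\psi_p(t)\in(V_{\sigma,e}(t),\,V_{\sigma,e}(t)+2h_e]$.*
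2. *If $s_p\le t$ and $\psi_p(t)\le V_{\sigma,e}(t)$, then $U_{f,v}(t)\ge U_{f,o_f}(s_p)$.*
3. *The clocks of $\sigma$ are functions of the erasures and of the launches, with their stamps, of the sessions before $\sigma$.*

*Proof.* As long as $p$ has not been carried over $e$, its stamp exceeds $V_{\sigma,e}$. This holds at time $s_p$, and line 5 preserves it because stamps never decrease. Part 1 follows.

Under the hypothesis of part 2, $p$ was therefore carried over $e$ in a slot that ended by time $t$. Let $t'\ge s_p$ be the start of that slot. Then $\psi_p(t')\le V_{\sigma,e^-}(t')$. By induction along the route, $U_{f,u}(t')\ge U_{f,o_f}(s_p)$. Session $\sigma$ was the first to request this slot, and the slot was not erased. So $v$ received the freshest packet of $f$ held by $u$.

Part 3 follows by induction on $\sigma$, since the clocks of $\sigma$ depend only on which slots are blocked for $\sigma$. ∎

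For an integer $m\ge1$, let $g=g(m)$ be the least positive integer such that
$$B^{14+3m}\le e^{g/10},\qquad\text{where }B=(40gQ)^4.\tag{9}$$
Then $g\le c_m\log(2Q)\le c_m\Gamma$. The number $g$ appears only in the analysis.

The key step is the following bound on the lag of a clock. It is proved in Appendix B.

**Lemma 2.** *Let $e_1,\dots,e_n$ be a path from the gateway in the route of $\sigma$, and let $L=\sum_ih_{e_i}$. For all $t\ge0$ and $T_0\ge32gL$,*
$$\mathbb P[\,t-V_{\sigma,e_n}(t)>T_0\,]\le(L/T_0)^m.$$
*The bound remains true if each earlier session $\sigma'$ has a time-varying Poisson launch rate that is at most $r_{\sigma'}$.*

*Proof of Theorem 1.* Write $\Lambda=\Lambda_{f,v}(x)$ and assume $\Lambda>0$. Call a session of $f$ *useful* if it reaches $v$ by a path of length at most $x$. Such a path has $L\le128x$.

Let $Y(t)$ be the time since the latest launch of $f$ that has been carried to $v$ by time $t$, with $Y(t)=t$ if there is none. As in Lemma 1,
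$$\Delta_{f,v}(t)\le t-U_{f,o_f}(t-Y(t)).\tag{10}$$

Take $g=g(m+1)$, and let $2^{14}gx\le y\le t$. The probability that no useful session has a launch in $I=[t-y,\,t-y/2]$ is $\exp(-2^{-16}\Lambda y)$.

Otherwise, condition on the event that $\sigma$ is the first useful session with a launch $p$ in $I$. For the sessions before $\sigma$, this only sets some launch rates to zero on $I$. By Lemmas 1 and 2, the clock of $\sigma$ on the link into $v$ is at least $t-y/4$ at time $t$, except with probability $(512x/y)^{m+1}$. Since stamps drift at speed at most $1/2$,
$$\psi_p(t)\le(t+s_p)/2\le t-y/4 .$$
So outside the exceptional event, $p$ has been carried to $v$ and $Y(t)\le y$. Hence
$$\mathbb P[Y(t)>y]\le\exp(-2^{-16}\Lambda y)+(512x/y)^{m+1}\qquad\text{for }y\ge2^{14}gx.$$
For $y>t$ this holds trivially.

Thus every $Y(t)$ is stochastically smaller than one fixed variable $Z$ with $(\mathbb E Z^m)^{1/m}\le c_m(\Gamma x+1/\Lambda)$. The right side of (10) is non-decreasing in $Y(t)$. So $\Delta_{f,v}(t)$ is stochastically smaller than $Z+\Delta_{f,o_f}(t-Z)$, where ages at negative times are taken to be zero. Average over $t\in[0,H]$ and apply Minkowski's inequality to obtain (5). ∎

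## Appendix B: Proof of Lemma 2

Throughout, "blocked" means blocked for $\sigma$. Group the slots of each link into consecutive *windows* of $g$ slots, starting at time $0$. A window is *heavy* if more than $g/4$ of its slots are blocked.

### Step 1: A large lag produces a long chain of heavy windows

Write $V_i=V_{\sigma,e_i}$ and $V_0(t)=t$. Put $t_n=t$. Given $t_i$, consider the unblocked slots of $e_i$ that end by $t_i$ and in which the minimum in line 1 equals the upstream clock. Let $t_{i-1}$ be the start of the last such slot, or $0$ if there is none.

Every later unblocked slot that ends by $t_i$ adds exactly $2h_{e_i}$ to $V_i$. Let $b_i$ be the total length of the blocked slots of $e_i$ inside $[t_{i-1},t_i]$. Then
$$V_i(t_i)\ge V_{i-1}(t_{i-1})+2\max\{0,\ t_i-t_{i-1}-2h_{e_i}-b_i\}.$$
Put $T=t-t_0$, sum over $i$, and use $V_n(t)\le t$. This gives
$$t-V_n(t)\le T,\qquad\sum_ib_i\ge T/2-2L.\tag{11}$$

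Suppose that $t-V_n(t)>T_0$, so that $T>32gL$. Among the slots of $e_i$ inside $[t_{i-1},t_i]$, all but at most $2g$ belong to windows inside that interval. The windows that are not heavy contribute at most $T/4$ to $\sum_ib_i$. By (11), the heavy windows inside these intervals have total duration at least
$$T/4-(2g+2)L\ge T/8 .$$

Choose $T'\in\{2T_0,4T_0,\dots\}$ with $T'/2<T\le T'$. There are at most $Q$ slot lengths. So for some slot length $h\le L$, the heavy windows with that slot length have total duration at least $T'/(16Q)$.

Represent a window with slot length $h$ by a *site* in $\mathbb Z_{\ge0}^2$. The first coordinate is its time index. The second is the rank of its link, counted from $0$, among the links of the path with slot length $h$. Put $M=T'/(gh)$. We have found:

> **(∗)** There are at least $M/(16Q)$ heavy sites that form a *chain*: the time indices strictly increase and the ranks do not decrease.

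The chain lies in a rectangle determined by $t$, $T'$ and $h$. Each coordinate takes at most $M$ values there, since the windows lie in $[t-T',t]$ and $L/h\le M$.

### Step 2: Spread windows are rarely all heavy

Let $\mathcal S$ be a finite set of windows with slot length $h$ and distinct time indices. Call $\mathcal S$ *spread* if, for every $W\in\mathcal S$, the later windows of $\mathcal S$ can be split into groups $j=1,2,\dots$ such that:

- group $j$ has at most $2^{j-1}$ members;
- each member of group $j$ starts at least $B^jgh$ after the end of $W$.

We claim that for every fixed spread set,
$$\mathbb P[\text{all windows of }\mathcal S\text{ are heavy}]\le e^{-g|\mathcal S|/10}.\tag{12}$$

Fix a session $\sigma'$ before $\sigma$. Condition on all erasures and on the launches and stamps of all sessions before $\sigma'$. By Lemma 1, the clocks of $\sigma'$ are now deterministic. Its launches, marked by their $\xi$'s, still form a Poisson process. Let $\nu$ be its intensity measure.

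Let $W\in\mathcal S$ be a window on a link $e$ used by $\sigma'$. Let $A(W)$ be the set of marked launches $p$ such that, at the start $u$ of some slot of $W$,
$$s_p\le u\quad\text{and}\quad\psi_p(u)\in(V_{\sigma',e}(u),\,V_{\sigma',e}(u)+2h].$$
By Lemma 1, every launch carried over $e$ during $W$ belongs to $A(W)$.

*One window.* For fixed $u$ and fixed $\xi$'s, the map $s_p\mapsto\psi_p(u)$ has slope at least $1/2$. The preimage of an interval of length $2h$ therefore has measure at most $4h$. Summing over the $g$ slots,
$$\nu(A(W))\le4g\,r_{\sigma'}h.\tag{13}$$

*A later window.* Let $W'$ lie in group $j$ of $W$, and put $y=B^jgh$. Fix a launch time $s_p$ before the end of $W$. Choose $k$ with $y/4<2^k\le y/2$. The gap between $W$ and $W'$ contains a whole interval $s_p+[i2^k,(i+1)2^k]$ with $i\ge1$.

The variable $\xi_{p,k,i}$ does not affect the stamp up to the end of $W$. Throughout $W'$, it adds to the stamp a uniform term with range
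$$\frac{2^k}{4(k+1)^2}\ge\frac{y}{16\log^2y}.$$
So, given $s_p$ and all the other $\xi$'s, the probability of $A(W')$ is at most
$$g\cdot2h\cdot\frac{16\log^2y}{y}=\frac{32\log^2y}{B^j}\le288\,g^2Q^2B^{-j/2}=:q_j .$$
Here we used $\log y\le3gQ\log B^j$, and $\log^2B^j\le B^{j/2}$, which holds because $B\ge2^{16}$. Since $\sqrt B=1600g^2Q^2$,
$$\sum_{j\ge1}2^{j-1}q_j\le1/2.\tag{14}$$

*Several windows.* Let $n(p)$ be the number of sets $A(W)$ that contain $p$. Then $2^{n(p)}-1$ counts the nonempty collections of these sets that all contain $p$. List each collection in time order. Bound its first window by (13), and each later window by the $q_j$ relative to its predecessor. By (14), the collections of size $i$ with a given first window contribute at most $4gr_{\sigma'}h\,2^{-(i-1)}$. Hence
$$\int(2^{n(p)}-1)\,d\nu\le8g\,r_{\sigma'}h\cdot\#\{W\in\mathcal S:\sigma'\text{ uses the link of }W\}.\tag{15}$$

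By the exponential formula for Poisson processes, the conditional mean of $2^{\sum_pn(p)}$ is at most the exponential of the right side of (15). This bound is deterministic, so we may apply it to the sessions one at a time, from the last to the first. By (3), the product of the bounds is at most $e^{g|\mathcal S|/32}$.

A blocked slot is either erased or carries a launch of an earlier session. A launch is carried over a given link at most once. So the number $b$ of blocked slots in $\mathcal S$ is at most the number of erased slots plus the sum of $n(p)$ over all launches of earlier sessions. Therefore
$$\mathbb E[2^b]\le(1+1/32)^{g|\mathcal S|}\,e^{g|\mathcal S|/32}\le e^{g|\mathcal S|/16}.$$
If all windows are heavy, then $b>g|\mathcal S|/4$. Since $(\ln2)/4-1/16>1/10$, Markov's inequality gives (12). Only upper bounds on the launch rates were used.

### Step 3: A long chain produces a spread set

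Put $S_k=B^{1+k(k+1)/2}$. Then $S_0=B$, $S_k=B^kS_{k-1}$, and $S_{k-1}\ge B^k$. A *$k$-box* is a square of the partition of $\mathbb Z_{\ge0}^2$ into $S_k\times S_k$ squares. Its *time slice* is its index in the time direction. We define bad boxes recursively:

- A $0$-box is *bad* if it contains a heavy site.
- A $k$-box is *bad* if it contains two bad $(k-1)$-boxes whose time slices differ by at least two.

*Bad boxes are unlikely.* A bad $k$-box contains a *witness* of $2^k$ heavy sites. For $k=0$ this is one site. For $k\ge1$ it is the union of witnesses of the two sub-boxes.

Every set of this form is spread. Indeed, at most $2^{j-1}$ sites are separated from a given site at level $j$ of the recursion. At least $S_{j-1}\ge B^j$ whole time indices lie between each of them and the given site.

Let $N_k$ be the number of possible witnesses in a $k$-box. Then $N_0\le B^2$ and $N_k\le(B^{2k}N_{k-1})^2$. Since $\sum_{j\ge1}4j2^{-j}=8$, we get $N_k\le B^{10\cdot2^k}$. By (12),
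$$\mathbb P[\text{a given }k\text{-box is bad}]\le\big(B^{10}e^{-g/10}\big)^{2^k}.\tag{16}$$

*A long chain meets a bad box.* Let $k$ be the largest index with $S_k\le M$, or $k=0$ if there is none. Suppose that no $k$-box meeting the rectangle of Step 1 is bad. Then each site of the chain lies in a bad $(j-1)$-box inside a $j$-box that is not bad, for some $1\le j\le k$.

In a $j$-box that is not bad, all bad sub-boxes lie in two adjacent time slices. They contain at most $2S_{j-1}$ sites of the chain, because the chain has at most one site per time index. The chain is monotone, so it meets at most $2M/S_j+2\le4M/S_j$ of the $j$-boxes. Its size is therefore at most
$$\sum_{j=1}^k\frac{4M}{S_j}\cdot2S_{j-1}=8M\sum_{j=1}^kB^{-j}\le\frac{16M}{B}<\frac{M}{16Q}.$$
This contradicts (∗). So (∗) implies that some $k$-box meeting the rectangle is bad.

### Step 4: Summation

We have $M<S_{k+1}\le B^{2\cdot2^k}$. The rectangle meets at most $(B^{k+1}+2)^2\le B^{3\cdot2^k}$ of the $k$-boxes. By (16) and (9), for fixed $T'$ and $h$,
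$$\mathbb P[(*)]\le\big(B^{13}e^{-g/10}\big)^{2^k}\le B^{-(3m+1)2^k}\le\frac{(gM)^{-m}}{B}\le\frac1B\Big(\frac L{T'}\Big)^m .$$
Sum over the at most $Q\le B$ values of $h$, and over $T'=2T_0,4T_0,\dots$. The total is at most $(L/T_0)^m$. ∎

## Appendix C: Proof of Theorem 2

Fix $\pi\in\Pi$.

**Lemma 3.** *Let $\tau$ be a stopping time and $y>0$. Given the history at $\tau$, the expected number of transmissions on $e$ that start and complete in $[\tau,\tau+y]$ is at most $y/\ell_e$.*

*Proof.* Consider the $i$-th transmission started on $e$ in this interval, and let $X$ be its transmission time. Condition on all other randomness. The policy does not see $X$ before completion. So there is a number $\theta$, not depending on $X$, for which the transmission would run before it is aborted or the interval ends.

The transmission completes in time with probability $\mathbb P[X\le\theta]$, and it occupies the link for $\min(X,\theta)$. By (1), $\mathbb P[X\le\theta]\le\mathbb E[\min(X,\theta)]/\ell_e$. Sum over $i$. The occupation times add up to at most $y$. ∎

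A path is *crossed* in an interval if its links complete transmissions in order within that interval, each starting no earlier than the completion of the previous one.

**Lemma 4.** *Fix $f$, $v$, $t$ and $y>0$. With probability at least $3/4$, no path in $\mathcal G_f$ from $o_f$ to $v$ of length greater than $\beta y$ is crossed in $[t,t+y]$.*

*Proof.* In case (b), no such path can be crossed at all.

For the other cases, fix a path $e_1,\dots,e_k$ and put $t_0=t$. Let $t_i$ be the first completion time of a transmission on $e_i$ that starts at or after $t_{i-1}$. Put $\zeta_i=t_i-t_{i-1}$, with $\zeta_i=\infty$ if $t_i=\infty$. Crossing requires $\sum_i\zeta_i\le y$. By Lemma 3,
$$\mathbb P[\zeta_i\le z\mid\text{history at }t_{i-1}]\le z/\ell_{e_i}.\tag{17}$$

In case (a), there is only one path to consider. Suppose its length is $x>16y$. By (17), the links with $\zeta_i\le\ell_{e_i}/8$ have expected total length at most $x/8$. With probability at least $3/4$, their total length is less than $x/2$. In that event, $\sum_i\zeta_i\ge x/16>y$.

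In case (c), a path of length greater than $\beta y$ has at least $k=\lfloor\beta y/\max_e\ell_e\rfloor+1$ links. There are at most $d_{\rm in}^k$ choices for its last $k$ links. By (17), each $\zeta_i$ conditionally dominates a uniform variable on $[0,\min_e\ell_e]$. The probability that one of these choices is crossed is therefore at most
$$\frac{d_{\rm in}^k}{k!}\Big(\frac{y}{\min_e\ell_e}\Big)^k\le\Big(\frac{e\,d_{\rm in}\kappa}{\beta}\Big)^k\le\frac e{11}<\frac14 .\qquad∎$$

*Proof of Theorem 2.* Fix a horizon $H$. For each packet that enters through its gateway, take the links over which nodes first received it by time $H$. If there are any, they form a route.

Let $\lambda^H_f(R)$ be $1/H$ times the expected number of packets of flow $f$ with route $R$. By Lemma 3, $\lambda^H$ satisfies (2). The set of plans is compact, so $\lambda^H$ converges to a plan $\lambda$ along some sequence $H\to\infty$.

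Suppose that $\bar\Delta^{(1)}_{f,v}(\pi)\le a$. Call a packet of $f$ *short* if its route reaches $v$ by a path of length at most $4\beta a$. For $4a<t\le H$, let $E_t$ be the event that $\Delta_{f,v}(t)\le4a$ and the freshest packet at $v$ is short.

If $\Delta_{f,v}(t)\le4a$, then the path of the freshest packet was crossed in $[t-4a,t]$. By Lemma 4,
$$\mathbb P[E_t]\ge\mathbb P[\Delta_{f,v}(t)\le4a]-1/4.$$
By Markov's inequality, the average of $\mathbb P[\Delta_{f,v}(t)>4a]$ over $[0,H]$ is at most $1/4+o(1)$. Hence $E_t$ holds for an expected time of at least $(1/2-o(1))H$.

One packet accounts for at most $4a$ of this time. The expected number of short packets is thus at least $(1-o(1))H/(8a)$. Divide by $H$ and pass to the limit to obtain $\Lambda_{f,v}(4\beta a)\ge1/(8a)$. ∎

## References

[1] S. Kaul, R. Yates, and M. Gruteser, "Real-time status: How often should one update?" *Proc. IEEE INFOCOM*, 2012.

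[2] A. M. Bedewy, Y. Sun, and N. B. Shroff, "The age of information in multihop networks," *IEEE/ACM Trans. Netw.*, 2019. arXiv:1712.10061.

[3] V. Tripathi, R. Talak, and E. Modiano, "Information freshness in multi-hop wireless networks," arXiv:2111.09217.

[4] B. Haeupler, D. E. Hershkowitz, and D. Wajc, "Near-optimal schedules for simultaneous multicasts," *Proc. ICALP*, 2021. arXiv:2001.00072.

[5] I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, "Scheduling policies for minimizing age of information in broadcast wireless networks," *IEEE/ACM Trans. Netw.*, 2018.

[6] K. Saurav and R. Vaze, "Scheduling to minimize age of information with multiple sources," arXiv:2204.02953.

[7] Y. Sun, E. Uysal-Biyikoglu, and S. Kompella, "Age-optimal updates of multiple information flows," arXiv:1801.02394.

[8] A. Li, Y. İnce, and E. Uysal, "Taming the heavy tail: Age-optimal preemption," arXiv:2601.16624.

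[9] B. Buyukates, A. Soysal, and S. Ulukus, "Age of information in multihop multicast networks," arXiv:1812.10455.

[10] T. J. Maranzatto and M. Michelen, "Age of gossip from connective properties via first passage percolation," arXiv:2409.12710.

[11] N. Jones and E. Modiano, "Scheduling in multi-hop wireless networks with deadlines," arXiv:2604.17493.

[12] F. T. Leighton, B. M. Maggs, and S. B. Rao, "Packet routing and job-shop scheduling in O(congestion + dilation) steps," *Combinatorica*, 1994.

[13] M. Andrews, A. Fernández, M. Harchol-Balter, T. Leighton, and L. Zhang, "General dynamic routing with per-packet delay guarantees of O(distance + 1/session rate)," *SIAM J. Comput.*, 2000.

[14] F. P. Kelly, *Reversibility and Stochastic Networks*. Wiley, 1979.

[15] M. Luby, A. Sinclair, and D. Zuckerman, "Optimal speedup of Las Vegas algorithms," *Inf. Process. Lett.*, 1993.

[16] T. Rothvoss, "A simpler proof for O(congestion + dilation) packet routing," arXiv:1206.3718.

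[17] L. Zhang, "VirtualClock: A new traffic control algorithm for packet-switched networks," *ACM Trans. Comput. Syst.*, 1991.

[18] P. W. Glynn and W. Whitt, "Departures from many queues in series," *Ann. Appl. Probab.*, 1991.

[19] B. Ráth, "A short proof of the phase transition for the vacant set of random interlacements," *Electron. Commun. Probab.*, 2015.
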